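\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short construction of flows with surgery]{A short construction of mean curvature flow with surgery for mean convex surfaces in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Brendle--Huisken and Haslhofer--Kleiner on the existence of mean curvature flow with surgery for closed, embedded, mean convex surfaces in $\mathbb{R}^3$. The main new ingredient is a maximum principle proof of the local curvature estimate for noncollapsed flows, which applies directly across surgeries.
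\end{abstract}
\maketitle

\section{Introduction}

Surgery is a way of continuing a geometric flow past its singularities while keeping track of the topology. It was developed for the Ricci flow by Hamilton \cite{Hamilton} and Perelman \cite{Perelman1}, \cite{Perelman2}, and for the mean curvature flow of two-convex hypersurfaces of dimension at least $3$ by Huisken and Sinestrari \cite{HS}. The case of surfaces was settled by Brendle and Huisken \cite{BH} and, independently, by Haslhofer and Kleiner \cite{HK2}. This paper gives a simpler proof of their result:

\begin{theorem}
\label{main.theorem}
Every closed, embedded surface $M_0 \subset \mathbb{R}^3$ with positive mean curvature is the initial surface of a mean curvature flow with surgery that becomes extinct after finitely many steps.
\end{theorem}

The flow is governed by three fixed thresholds $H_1 \ll H_2 < H_3$, where $H_1$ can be arbitrarily large. Whenever the mean curvature reaches $H_3$, we cut along almost round necks of radius $H_1^{-1}$, insert caps, and discard some spheres and tori of high curvature. What remains has mean curvature below $H_2$. The precise statement is Theorem \ref{precise.version}.

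The earlier proofs require a good deal of machinery. The argument in \cite{BH} uses pseudolocality, the integral estimates behind the convexity estimate and the sharp bound for the inscribed radius \cite{Brendle}, the interior estimate of \cite{HK1}, and the neck continuation argument of \cite{HS}. The argument in \cite{HK2} uses pseudolocality, one-sided minimization, a monotonicity formula with error terms from the surgeries, and a canonical neighborhood theorem based on the structure of ancient solutions and of the evolution of the standard cap. A third proof, due to Haslhofer \cite{Haslhofer}, works with Brakke flows, White's regularity theory \cite{White1}, \cite{White2}, and the classification results in \cite{BC}, \cite{ADS}. We use none of these tools. Apart from textbook material, we quote only Andrews' noncollapsing theorem and the classification of compact convex ancient curves.

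The proof rests on three observations. The first concerns the local curvature estimate of Haslhofer and Kleiner. Near a point of very small mean curvature, noncollapsing gives $\langle \nu,e \rangle \geq 1-aH$ wherever $H \geq 1$. Here $e$ is a fixed unit vector and $a$ is small. We apply the maximum principle to
\[J = \langle \nu,e \rangle + a \, (|x|^2-t-1)^3 \, H - \frac{1}{4H}.\]
The coefficient of $H$ is positive on the parabolic boundary, where it compensates for the fact that the surface is not known to be a graph. It is negative at the center, where a lower bound for $J$ becomes an upper bound for $H$. The last term absorbs the gradient of the coefficient. As the argument is pointwise, surgeries are easy to accommodate. Combinations of the normal and the speed are familiar from work of Tso \cite{Tso}, Ecker and Huisken \cite{EH}, and Smoczyk \cite{Smoczyk} (see also \cite{BH2}), but there the surface is known beforehand to be convex, graphical, or star-shaped.

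Second, it is enough to take global limits of single time slices. The convexity of such a limit can be read off from the distance function before any regularity is known, and regularity then follows by looking at a tangent cone. Third, both the existence of necks and the topology of the discarded components reduce to the case of a limit that contains a line. We therefore never need to describe the regions that are not necks, and we do not prove a canonical neighborhood theorem.

The closest earlier work is \cite{HK2}. From that paper we take the class of flows, the progression from a local estimate to convexity to a global estimate, and the idea of producing a line from widely separated thresholds. The sources of other borrowed arguments are indicated where they are used.

Section \ref{overview} contains the definitions and the statements of the auxiliary results. Theorem \ref{main.theorem} is deduced from them in Section \ref{existence}, and their proofs occupy Sections \ref{proof.surgery} -- \ref{proof.neck}.

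We close with some related work. Daniels-Holgate \cite{DH} has constructed flows with surgery that approximate flows with spherical and neck-pinch singularities. For mean convex hypersurfaces of any dimension, Sz\'ekelyhidi \cite{Szekelyhidi} has constructed a flow of a different kind, which is perturbed at finitely many times and changes topology by passing through nondegenerate singularities. Bamler, Schulze, and Wang \cite{BSW} describe the change of topology by smoothing the arrival time, without constructing a flow with surgery.

\section{Statement of the auxiliary results}

\label{overview}

A \emph{domain} is a compact, possibly disconnected region $K \subset \mathbb{R}^3$ with smooth boundary. We write $\nu$ for the outward unit normal, $A=(h_{ij})$ for the second fundamental form, $\lambda_1 \leq \lambda_2$ for the principal curvatures, and $H=\lambda_1+\lambda_2$. We regard $M_0$ as the boundary of a domain with $H>0$; nested components of $M_0$, if any, are treated separately. Each component of a domain with $H>0$ has connected boundary, since an inner boundary component would have $H<0$ at its farthest point from the origin.

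A domain $K$ is \emph{$\alpha$-noncollapsed} if $H>0$ and, at each $x \in \partial K$, the open ball of radius $\alpha/H(x)$ tangent from the inside lies in $K$, while the one tangent from the outside is disjoint from $K$. We call these the interior and exterior balls at $x$. Their existence implies $|\lambda_i| \leq H/\alpha$. We will quote the following results:
\begin{itemize}
\item A smooth mean curvature flow of domains that is $\alpha$-noncollapsed initially remains so (Andrews \cite{Andrews}).
\item An ancient solution of the curve shortening flow consisting of closed, embedded, convex plane curves is a shrinking circle or an Angenent oval (Daskalopoulos, Hamilton, and Sesum \cite{DHS}). On the oval, the product of the length and the maximal curvature is unbounded as $t \to -\infty$.
\item A complete surface of nonnegative Gauss curvature is flat if it contains a \emph{geodesic line}, that is, an isometrically embedded copy of $\mathbb{R}$ (the splitting theorem of Cohn-Vossen and Toponogov \cite{Toponogov}).
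\end{itemize}
We also use the basic facts about smooth mean curvature flow found in \cite{Ecker}: the evolution equations, comparison with spheres, existence as long as $|A|$ is bounded, and the interior estimates for $\nabla^k A$ in terms of a bound for $|A|$. We write $\Box = \frac{\partial}{\partial t}-\Delta$.

\begin{definition}
For $t \leq 0$, let $Z_t = \{x \in \mathbb{R}^3: x_1^2+x_2^2 \leq 1-2t\}$. A domain is \emph{$\delta$-close to $Z_t$} if it agrees in $B_{1/\delta}(0)$ with the region enclosed by a normal graph over $\partial Z_t$ whose $C^{\lfloor 1/\delta \rfloor}$-norm is at most $\delta$. A domain $K$ has a \emph{$\delta$-neck} of size $r$ centered at $p$ if a rotation of $r^{-1}(K-p)$ is $\delta$-close to $Z_0$.
\end{definition}

A \emph{surgery} removes the middle of a neck and closes each of the two ends with a closed disk, called a \emph{cap}. It is described in Section \ref{proof.surgery}, and we only need the following properties.

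\begin{proposition}[Properties of Surgery]
\label{surgery}
There are universal constants $\delta_0,\alpha_0 \in (0,1)$ and $C_0 \geq 2$ such that surgery on a $\delta$-neck in $K$ of size $r$ centered at $p$, with $\delta \leq \delta_0$, produces a domain $\tilde{K} \subset K$ with these properties:
\begin{itemize}
\item[(i)] The caps and the set $K \setminus \tilde{K}$ lie in $B_{4r}(p)$. The latter set contains $p$ and has volume at least $r^3$. Near each point of $\partial \tilde{K}$ off the caps, $\tilde{K}$ agrees with $K$.
\item[(ii)] On $\partial \tilde{K} \cap B_{20r}(p)$, we have $C_0^{-1} \leq rH \leq C_0$ and $r^{k+1} |\nabla^k A| \leq C_0$ for $k \leq 4$. Each cap has intrinsic diameter at most $C_0 r$ and contains a point where $r\lambda_1 \geq C_0^{-1}$.
\item[(iii)] If $K$ is $\alpha$-noncollapsed and $\alpha \leq \alpha_0$, then $\tilde{K}$ is $\alpha$-noncollapsed.
\item[(iv)] For each point $\tilde{x}$ on a cap with $\lambda_1(\tilde{x})<0$, there is a point $x \in \partial K \cap B_{4r}(p)$ with $\frac{\lambda_1}{H}(x) \leq \frac{\lambda_1}{H}(\tilde{x})$.
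\end{itemize}
\end{proposition}

We put $N = 128 \, C_0$ and decrease $\delta_0$ so that $\delta_0 \leq N^{-2}$. From now on, $\alpha \leq \alpha_0$ and $\delta \leq \delta_0$ are fixed, and $c$ and $C$ denote positive constants that depend only on them.

\begin{definition}
\label{flow}
A \emph{flow with surgery} of neck size $r$ starts at time $0$ from an $\alpha$-noncollapsed domain and consists of finitely many steps, each of one of the following types:
\begin{itemize}
\item[(a)] Smooth mean curvature flow on a compact time interval.
\item[(b)] Discarding some connected components.
\item[(c)] Surgery on one strong $\delta$-neck of size $r$.
\end{itemize}
Steps (b) and (c) take no time. A $\delta$-neck of size $r$ centered at $p$ at time $t$ is \emph{strong} if $t \geq r^2/\delta$, no earlier step (b) or (c) alters the flow in $B_{r/\delta}(p) \times [t-r^2/\delta,t]$, and, after a fixed rotation, $r^{-1}(K_{t+r^2s}-p)$ is $\delta$-close to $Z_s$ for all $s \in [-1/\delta,0]$.
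\end{definition}

The domains that occur in such a flow are called its \emph{slices}; several slices may belong to the same time. They form a decreasing family, and they are all $\alpha$-noncollapsed by Andrews' theorem and (iii). A boundary point of a slice can be followed back in time along the normal motion until it reaches either time $0$ or a cap at the moment of its insertion. The class of flows with surgery is invariant under parabolic rescaling. In a sequence of slices, each may come from a different flow, with its own neck size.

At a boundary point $x$ of a slice at time $t>0$, we put $\rho(x) = \min\{H(x)^{-1},\sqrt{t}\}$.

\begin{theorem}[Local Curvature Estimate]
\label{local.estimate}
Let $x_0$ be a boundary point of a slice $K$ at time $t_0>0$, and let $\rho=\rho(x_0)$. Then $|\nabla^k A| \leq C\rho^{-k-1}$ for $0 \leq k \leq 4$ in the ball $B_{c\rho}(x_0)$, on $K$ and on all earlier slices at times $t \geq t_0-c^2\rho^2$.
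\end{theorem}

In particular, using the evolution equation for $A$, we have everywhere
\begin{equation}
\label{derivatives}
|\nabla A| \leq C\rho^{-2}, \qquad |\partial_t A| + |\partial_t H| \leq C\rho^{-3}.
\end{equation}
Moreover, any two boundary points $x,y$ of the same slice satisfy
\begin{equation}
\label{harnack}
\rho(x) \leq C \, (H(y)^{-1}+|x-y|),
\end{equation}
since either $|x-y| \geq c\rho(x)$ or $H(y) \leq C/\rho(x)$.

We will use \eqref{derivatives} in the following way. Let $x_j$ be boundary points of slices at times $t_j \to \infty$, with $H(x_j)$ bounded between positive constants. For $\theta>0$ small, follow the intrinsic ball of radius $\theta$ about $x_j$ back for time $\theta$, stopping each point if it reaches a cap. On the resulting set, the principal curvatures differ from those at $x_j$ by $O(\theta)$, uniformly in $j$. If no cap is reached, the interior estimates show that a subsequence of these pieces converges smoothly, after translation, to an incomplete flow with $H>0$ on the time interval $(-\theta,0]$. We call it a \emph{local limit} at $x_j$.

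\begin{proposition}[Convexity Estimate]
\label{convexity}
For each $\varepsilon>0$, there is a constant $C(\varepsilon)$ such that $\lambda_1 \geq -\varepsilon H - C(\varepsilon) \, t^{-1/2}$ on every flow with surgery.
\end{proposition}

\begin{theorem}[Compactness of Slices]
\label{compactness}
Let $K_j$ be slices at times $t_j \to \infty$. Suppose that $x_j \in \partial K_j$ converges to a point $x$, and that $H(x_j)$ is bounded between positive constants. After passing to a subsequence, the functions $d_j = \dist(\,\cdot\,,\mathbb{R}^3 \setminus K_j)$ converge locally uniformly to a function $d$, and there is a component $\Omega$ of $\{d>0\}$ with $x \in \partial\Omega$ such that:
\begin{itemize}
\item $\Omega$ is convex, and $\partial\Omega$ is a connected surface of class $C^4$ with $H>0$.
\item Near each point of $\partial\Omega$, the sets $K_j$ (for $j$ large) and $\bar{\Omega}$ are each the region below a single graph, and the graphs converge in $C^4$.
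\end{itemize}
\end{theorem}

Thus every compact subset of $\Omega$ lies in $K_j$ for $j$ large, and intrinsic balls in $\partial K_j$ about $x_j$ converge to the corresponding balls in $\partial\Omega$.

\begin{corollary}
\label{product}
If $\Omega$ contains a straight line, or $\partial\Omega$ contains a geodesic line, then $\Omega = D \times \mathbb{R}$ in suitable coordinates. The convex set $D \subset \mathbb{R}^2$ is bounded, and the length $\ell$ and curvature $\kappa$ of $\partial D$ satisfy $\ell \cdot \max \kappa \leq C$.
\end{corollary}

\begin{theorem}[Neck Detection Lemma]
\label{neck.detection}
In the setting of Theorem \ref{compactness}, suppose that all the flows have neck size $1$, that $H(x_j)=1$, and that $\partial\Omega$ contains a geodesic line. Then $x_j$ lies on a strong $\delta$-neck of size $1$ for $j$ large.
\end{theorem}

\section{The Neck Existence Theorem and the proof of Theorem \ref{main.theorem}}

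\label{existence}

\begin{theorem}[Neck Existence Theorem]
\label{neck.existence}
There is a constant $\Gamma=\Gamma(\alpha,\delta)>C_0$ with the following property. Consider a slice at time $t$ of a flow with surgery of neck size $r$, and let $M$ be the boundary of one of its components.
\begin{itemize}
\item[(1)] If $t \geq \Gamma r^2$, $\min_M rH \leq \Gamma^{-1}$, and $\max_M rH \geq \Gamma$, then this component has a strong $\delta$-neck of size $r$.
\item[(2)] If $tH^2 \geq \Gamma$ everywhere on $M$, then $M$ is a sphere or a torus.
\end{itemize}
\end{theorem}

\textbf{Proof.}
Both statements become weaker as $\Gamma$ increases, so we can treat them separately. In each case, suppose that $M_j \subset \partial K_j$ is a counterexample with $\Gamma=j$.

(1) Rescale so that $r=1$. Join a minimum point of $H$ to a maximum point by a minimizing geodesic in $M_j$. This geodesic contains a point with $H=1$, which we move to the origin. Apply Theorem \ref{compactness} at that point. On intrinsic balls of any fixed radius about the origin, $H$ is then bounded between positive constants for $j$ large. Hence the distances from the origin to both endpoints tend to infinity, and the geodesics subconverge to a geodesic line in $\partial\Omega$. Theorem \ref{neck.detection} now gives a contradiction.

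(2) The surface $M_j$ has genus at least $2$. It therefore carries no line field, and so has an umbilic point $y_j$. Moreover, the first homology of the region enclosed by $M_j$ is nontrivial and is generated by loops on $M_j$. Let $\sigma_j$ be a shortest loop on $M_j$ that is not contractible in $K_j$. Each subarc of $\sigma_j$ of at most half its length is minimizing in $M_j$: a shortcut would split $\sigma_j$ into two shorter loops, one of which is not contractible in $K_j$. (This is a standard observation in systolic geometry; cf.~\cite{Gromov}.)

Let $x_j$ be a point of $\sigma_j$ closest to $y_j$ in $M_j$. Normalize so that $x_j=0$ and $H(x_j)=1$, and apply Theorem \ref{compactness}. The length of $\sigma_j$ tends to infinity. Otherwise, we could push $\sigma_j$ inward into a fixed compact convex subset of $\Omega$ and contract it there. Thus $\sigma_j$ subconverges to a geodesic line in $\partial\Omega$. By Corollary \ref{product}, $\partial\Omega = \partial D \times \mathbb{R}$, where $\partial D$ has finite length $\ell$. The line must be a generator of this cylinder, so every point of $\partial\Omega$ is within distance $\ell/2$ of it. On the other hand, a minimizing geodesic from $x_j$ to $y_j$ realizes the distance from $\sigma_j$ at each of its points. Its length is therefore at most $\ell$ for $j$ large. Consequently, $y_j$ subconverges to an umbilic point of $\partial D \times \mathbb{R}$. This is impossible, since $\lambda_1=0<H$ there. \qed \\

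We can now prove Theorem \ref{main.theorem} in the following form. Note that, by compactness, every domain with $H>0$ is $\alpha$-noncollapsed for some $\alpha \in (0,\alpha_0]$.

\begin{theorem}
\label{precise.version}
Let $K_0$ be an $\alpha$-noncollapsed domain. Suppose that $H_1$ is sufficiently large and $H_3>H_2 \geq \Gamma H_1$. Then there is a flow with surgery of neck size $H_1^{-1}$ that starts from $K_0$, reaches the empty set after finitely many steps, and has these properties:
\begin{itemize}
\item We have $H \leq H_3$ throughout. Steps (b) and (c) occur only at the times when $\max H$ reaches $H_3$, and the smooth flow resumes with $\max H<H_2$.
\item Each discarded component is bounded by a sphere or a torus on which $H>H_1/\Gamma$.
\end{itemize}
\end{theorem}

\textbf{Proof.}
Choose $\tau>0$ such that the smooth flow from $K_0$ exists on $[0,\tau]$. We require that $H<H_1$ on this interval and that $\tau H_1^2 \geq \Gamma^3$. Put $r=H_1^{-1}$.

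Since $|A| \leq CH$, we can run the smooth flow until $\max H=H_3$. This happens at a time $t>\tau$. As long as some component has both a boundary point with $H \leq H_1/\Gamma$ and one with $H \geq H_2$, part (1) of Theorem \ref{neck.existence} provides a strong $\delta$-neck of size $r$, and we perform surgery on it. The result is again a slice of a flow with surgery, so the theorem continues to apply. Each surgery removes volume at least $r^3$, so this process stops. At that point, every component on which $\max H \geq H_2$ satisfies $H>H_1/\Gamma$, and hence $tH^2 \geq \Gamma$. By part (2), it is bounded by a sphere or a torus. We discard these components and, if anything is left, repeat the procedure. Note that the caps satisfy $H \leq C_0H_1<H_2$.

Since $\Box H = |A|^2H \leq CH^3$, the maximum of $H$ needs a definite amount of time to rise from $H_2$ to $H_3$. On the other hand, the slices lie in a ball that shrinks by mean curvature flow and disappears in finite time. Hence the procedure ends with the empty set after finitely many repetitions. \qed \\

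By (i) and Definition \ref{flow}, necks that are cut at the same time have centers at distance at least $r/\delta$ from each other. These surgeries may thus be regarded as simultaneous surgeries on disjoint necks, as in \cite{HS} and \cite{BH}.

\section{Proof of Proposition \ref{surgery}}

\label{proof.surgery}

We bend the neck inward before closing it, as in \cite{Hamilton} and \cite{HS}. Normalize so that $K$ is $\delta$-close to $Z_0$. We describe the lower cap, using the coordinate $z=x_3+3$; the upper cap is obtained in the same way with $z=3-x_3$.

Let $f(z)=e^{-1/z}$ for $z>0$ and $f(z)=0$ for $z \leq 0$, and let $b>0$ be a small universal constant. On the part of the neck where $z \leq 3b$, we move each point $x$ to $x-u\nu$, where $u=f(z)$. The metric and second fundamental form of the bent surface are
\[\tilde{g} = g+O(|u|+|\nabla u|), \qquad \tilde{A} = A+\nabla^2u+O(|u|+|\nabla u|).\]
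We have $f+f' = O(b^2) \, f''$. Moreover, $\nabla z$ differs by $O(\delta)$ from a unit eigenvector for $\lambda_1$. Hence, in a principal frame,
\[\tilde{g} = g+O(b^2) \, f'', \qquad \tilde{A} = \operatorname{diag}(\lambda_1+f'',\lambda_2)+O(b^2+\delta) \, f''.\]
Here $f'' \geq 0$ is small and $\lambda_2-\lambda_1$ is close to $1$. If $b$ and $\delta$ are small, it follows that
\begin{equation}
\label{bending}
\tilde{\lambda}_1 \geq \lambda_1, \qquad \tilde{H} \geq H.
\end{equation}

Having fixed $b$, we choose a smooth, rotationally symmetric model surface which has radius $1-f(z)$ for $z \leq 3b$, has positive principal curvatures for $z>0$, and closes up at $z=2$. The bent neck is a normal graph over the model, and its $C^6$-norm tends to $0$ with $\delta$. We multiply the graph function by a fixed cutoff function that equals $1$ for $z \leq b$ and $0$ for $z \geq 2b$. The cap is the part $z \geq 0$ of the resulting surface. For $\delta$ small, the part of the cap lying over $\{z \geq b\}$ is strictly convex and lies in the interior of $K$. The rest of the cap belongs to the bent neck. We obtain $\tilde{K}$ by removing the portion of the solid neck between the two caps.

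Properties (i) and (ii) hold because, in $B_{20}(0)$, the domain $\tilde{K}$ is $C^6$-close to a fixed pair of disjoint convex models. Property (iv) follows from \eqref{bending}. For (iii), closeness to the models provides tangent balls of a universal radius on both sides at all boundary points in $B_{10}(0)$; this determines $\alpha_0$. At the other boundary points, the exterior balls of $K$ remain exterior, since $\tilde{K} \subset K$. The interior balls at these points miss $B_4(0)$, because
\begin{equation}
\label{no.ball}
\text{no ball of radius at least $3r$ contained in $K$ meets $B_{4r}(p)$.}
\end{equation}
Indeed, such a ball would contain a ball of radius $3r$ inside $B_{10r}(p)$, which does not fit into the neck. This proves Proposition \ref{surgery}.

\section{Proof of the local curvature estimate (Theorem \ref{local.estimate})}

\label{proof.local}

Let $a=(8000 \, C_0N)^{-1}$, so that $a<10^{-6}$, and let $R>3C_0$ be a large constant depending only on $\alpha$. We translate $(x_0,t_0)$ to $(0,0)$ and rescale so that $\rho=2R/\alpha$. The flow is then defined on $[-4,0]$, and we ignore all slices after $K$. Let $r$ be the rescaled neck size and $e=\nu(x_0)$. The ball $B=B_{2R}(-2Re)$ lies in $K$, and hence in every slice.

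The first lemma is a version of the halfspace argument in \cite{HK1}; see also \cite{BH}, Section 5.

\begin{lemma}
\label{flatness}
If $R$ is sufficiently large, there is a slice $K_*$ with these properties:
\begin{itemize}
\item Either $K_*$ belongs to time $-4$; or else $r>R/3$, and $H<1$ in $\bar{B}_2(0)$ on all slices from time $-4$ up to and including $K_*$.
\item On $K_*$ and all later slices, $\langle \nu,e \rangle \geq 1-aH$ at every boundary point in $\bar{B}_2(0)$ with $H \geq 1$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
For each slice, let $L \geq R$ be the distance from $-Re$ to its boundary. On $K$, we have $L=R$. By comparison with spheres, $L^2+4t$ is nondecreasing under smooth flow. Discarding components does not change $L$, since $-Re \in K$. If no surgery in the time interval $[-4,0]$ changes $L$, we let $K_*$ be a slice at time $-4$. Otherwise, let $K_*$ be the result of the last such surgery, and let $p$ be its center. By \eqref{no.ball}, we have $R \leq L<3r$ just before this surgery, and $|p| \leq R+L+4r<10r$. Thus $\bar{B}_2(0) \subset B_{20r}(p)$. Since the neck is strong, (ii) gives $H \leq C_0/r<1$ in $\bar{B}_2(0)$ from time $-4$ up to $K_*$. This proves the first assertion.

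In either case, $L^2 \leq R^2+16$ from $K_*$ on. Fix one of these slices, and let $y$ be a boundary point closest to $-Re$. The inequalities $|y+Re|^2 \leq R^2+16$ and $|y+2Re|^2 \geq 4R^2$ imply $|y|^2 \leq 32$ and $\langle y,e \rangle \leq 8/R$. Moreover, $H(y) \leq 2/R$, and $\nu(y)=(y+Re)/L$ differs from $e$ by $O(1/R)$. The exterior ball at $y$ shows that $\langle x-y,\nu(y) \rangle \leq |x-y|^2/(\alpha R)$ for all $x$ in the slice. Hence $\langle x,e \rangle \leq C/R$ if in addition $|x| \leq 2$, with $C$ independent of $R$.

Now let $x \in \bar{B}_2(0)$ be a boundary point with $H \geq 1$, and put $s=\alpha/H \leq 1$. The exterior ball at $x$ is disjoint from $B$, so $|x+s\nu+2Re|^2 \geq (2R+s)^2$. Expanding this gives
\[s \, (1-\langle \nu,e \rangle) \leq \langle x,e \rangle+\frac{9}{4R} \leq \frac{C}{R}.\]
The second assertion follows once $R \geq C/(\alpha a)$. \qed \\

Let $S$ be the set of boundary points of $K_*$ and of the later slices at which $|x| \leq 2$ and $H \geq 1$. We define
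\[\eta = |x|^2-t-1, \qquad J = \langle \nu,e \rangle+a\eta^3H-\frac{1}{4H}.\]

\begin{lemma}
\label{key}
We have $J>\frac{1}{2}$ on $S$.
\end{lemma}

\textbf{Proof.}
By Lemma \ref{flatness}, $J \geq \frac{3}{4}+a(\eta^3-1)H$ on $S$. Since $\eta \geq -1$, any point of $S$ with $J \leq \frac{1}{2}$ satisfies
\begin{equation}
\label{bad.point}
-1 \leq \eta<1, \qquad H \geq \frac{1}{8a}.
\end{equation}
In particular, it has $|x|^2<2$, $t>-2$, and $H>1$, so it does not lie on $K_*$. If such points exist, then by compactness there is a first slice that contains one, say $(x,t)$. Discarding components cannot create such a point. This leaves two cases.

\textit{Case 1:} The slice is reached by smooth flow. Then $J=\frac{1}{2}$ and $\Box J \leq 0$ at $(x,t)$. The equations $\Box\nu=|A|^2\nu$ and $\Box H=|A|^2H$ give
\begin{align*}
\Box J
&= |A|^2 \Big( J+\frac{1}{2H} \Big)+aH \, \Box(\eta^3)-2a \, \langle \nabla(\eta^3),\nabla H \rangle+\frac{|\nabla H|^2}{2H^3} \\
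&\geq \frac{H^2}{4}+aH \, \Box(\eta^3)-2a^2H^3 \, |\nabla(\eta^3)|^2.
\end{align*}
At our point, $\Box\eta=-5$, $|\nabla\eta|^2 \leq 8$, and $|\eta| \leq 1$. Hence $\Box(\eta^3) \geq -63$ and $|\nabla(\eta^3)|^2 \leq 72 \, |\eta|^3$. Furthermore, the equation $J=\frac{1}{2}$ implies $a|\eta|^3H \leq 2$. Therefore,
\[\Box J \geq \frac{H^2}{4}-63 \, aH-288 \, aH^2>0,\]
a contradiction.

\textit{Case 2:} The point $x$ lies on a cap that has just been inserted. By (ii) and \eqref{bad.point}, we have $r \leq 8C_0a$. Thus $K_*$ belongs to time $-4$, and $\varepsilon := Nr \leq 10^{-3}$. We go back to the time $t'=t-\frac{1}{2}(N^2-1)r^2$, at which the strong neck has radius close to $\varepsilon$. Opposite points of its central cross-section have almost opposite normals. Hence there is a boundary point $y$ at time $t'$ with
\[|y-x| \leq 3\varepsilon, \qquad \langle \nu(y),e \rangle \leq \frac{1}{4}, \qquad \frac{1}{2\varepsilon} \leq H(y) \leq \frac{2}{\varepsilon}.\]
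This point belongs to $S$, so $J(y,t')>\frac{1}{2}$. It follows that $a \, \eta(y,t')^3 \geq \varepsilon/8$, and in particular $\eta(y,t') \geq \varepsilon^{1/3}$. On the other hand,
\[|\eta(x,t)-\eta(y,t')| \leq 13\varepsilon \leq \tfrac{1}{2} \, \varepsilon^{1/3}.\]
Thus $\eta(x,t) \geq \frac{1}{2} \, \eta(y,t')$, and $a \, \eta(x,t)^3 \geq \varepsilon/64$. Since $H(x) \geq (C_0r)^{-1}$, we obtain
\[J(x,t) \geq -1+\frac{N}{64 \, C_0}-\frac{1}{4} = \frac{3}{4},\]
which is again a contradiction. \qed \\

On the region $P=\{|x|^2-t \leq \frac{1}{2}\}$, we have $\eta \leq -\frac{1}{2}$, and hence $J \leq 1-aH/8$. The two lemmas therefore show that $H \leq 4/a$ on $P$. By noncollapsing, $|A| \leq C$ on $P$.

The derivatives are estimated by the usual Bernstein argument \cite{EH}. If a cap is inserted at a point of $P$, then $r \geq c$ by (ii), and so $|\nabla^kA| \leq C$ on that cap for $k \leq 4$. Let $1 \leq k \leq 4$ and $\psi=2^{-k}-|x|^2+t$, and suppose that $A,\dots,\nabla^{k-1}A$ are bounded on $\{\psi \geq 0\}$. On this set,
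\begin{align*}
\Box |\nabla^{k-1}A|^2 &\leq -2 \, |\nabla^kA|^2+C, \\
\Box |\nabla^kA|^2 &\leq -2 \, |\nabla^{k+1}A|^2+C \, |\nabla^kA|^2+C.
\end{align*}
Hence $G=\psi^2|\nabla^kA|^2+\Lambda \, |\nabla^{k-1}A|^2$ satisfies $\Box G \leq C$ for a suitable constant $\Lambda$. Moreover, $G \leq C$ where $\psi=0$ and on newly inserted caps. The maximum principle, applied to $G-Ct$, gives $G \leq C$. This bounds $\nabla^kA$ on $\{|x|^2-t \leq 2^{-k-1}\}$, and Theorem \ref{local.estimate} follows by induction on $k$.

\section{Proof of Proposition \ref{convexity}}

We follow the strategy of White \cite{White2} and Haslhofer and Kleiner \cite{HK2}. The quantity $Q=|A|^2/H^2$ is a decreasing function of $\lambda_1/H \leq \frac{1}{2}$, and equals $1$ when $\lambda_1=0$. Let
\[\gamma = \lim_{\Lambda \to \infty} \sup \{Q(x,t): tH(x,t)^2 \geq \Lambda\},\]
where the supremum is taken over all flows with surgery. This number is finite by noncollapsing. It suffices to show that $\gamma \leq 1$, since $|\lambda_1| \leq \alpha^{-1}\sqrt{\Lambda/t}$ at points with $tH^2 \leq \Lambda$.

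Suppose that $\gamma>1$. After rescaling, we find points $x_j$ at times $t_j \to \infty$ with $H(x_j)=1$ and $Q(x_j) \to \gamma$. We claim that they can be chosen so that a local limit exists. If there is none, then there are numbers $\theta_j \to 0$ such that some point within intrinsic distance $\theta_j$ of $x_j$ reaches a cap within backward time $\theta_j$. At these points of the caps, $H \to 1$ and $Q \to \gamma$. By (ii) and (iv), the necks just before surgery contain points at which $H$ is comparable to $1$ and $Q$ is at least as large. We replace $x_j$ by these points. Then $Q(x_j) \to \gamma$ by the definition of $\gamma$, and a local limit exists because the necks are strong.

On the local limit, we have $Q \leq \gamma$, with equality at the base point at the final time. By Huisken's computation \cite{Huisken},
\[\Box Q = \frac{2}{H} \, \langle \nabla H,\nabla Q \rangle-\frac{2}{H^4} \, |H \, \nabla A-\nabla H \otimes A|^2.\]
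The strong maximum principle gives $Q \equiv \gamma$ and $H \, \nabla_kh_{ij}=h_{ij} \, \nabla_kH$. In a principal frame, the Codazzi equations now yield
\[\lambda_1 \nabla_2H = H \, \nabla_2h_{11} = H \, \nabla_1h_{12} = 0,\]
and likewise $\lambda_2 \nabla_1H=0$. Since $\lambda_1<0<\lambda_2$, we obtain $\nabla H=0$, and hence $\nabla A=0$. The principal directions are then parallel, so the Gauss curvature $\lambda_1\lambda_2$ vanishes. This contradiction proves Proposition \ref{convexity}.

\section{Proof of Theorem \ref{compactness} and Corollary \ref{product}}

The functions $d_j$ are $1$-Lipschitz and vanish at $x_j$. We pass to a subsequence along which they converge to a function $d$, and the interior balls at $x_j$ converge. Let $\Omega$ be the component of $\{d>0\}$ that contains the limiting ball. Then $x \in \partial\Omega$, we have $d=\dist(\,\cdot\,,\partial\Omega)$ on $\Omega$, and each $q \in \partial\Omega$ is a limit of points $q_j \in \partial K_j$.

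\textit{Step 1: The set $\Omega$ is convex.} Let $z$ range over a compact subset of $\Omega$, and let $y$ be a point of $\partial K_j$ closest to $z$. Then $H(y) \leq 2/d_j(z)$ is bounded. By Proposition \ref{convexity}, $\lambda_1(y) \geq -\varepsilon_j$ for positive numbers $\varepsilon_j \to 0$. Given a unit vector $v$, let $\sigma$ be the geodesic in $\partial K_j$ that starts at $y$ with velocity $v^\top$, the tangential part of $v$. Then
\begin{align*}
d_j(z+sv) &\leq |z+sv-\sigma(s)| \\
&= d_j(z)-s \, \langle v,\nu(y) \rangle-\tfrac{1}{2} \, s^2A(v^\top,v^\top)+o(s^2).
\end{align*}
Hence $d_j(z)-\varepsilon_j|z|^2$ is concave on segments in the compact set. In the limit, $d$ is concave on every segment $[z,w] \subset \Omega$, and so $d \geq \min\{d(z),d(w)\}$ on that segment. The set of pairs $(z,w)$ with $[z,w] \subset \Omega$ is therefore closed in $\Omega \times \Omega$. It is also open and nonempty, so $\Omega$ is convex.

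\textit{Step 2: If $q_j \to q \in \partial\Omega$ and $H(q_j)$ is bounded, then $K_j \to \bar{\Omega}$ in $C^4$ near $q$.} Theorem \ref{local.estimate} bounds $A,\dots,\nabla^4A$ in a fixed ball about $q$. All boundary points in this ball therefore have interior and exterior balls of a uniform radius. In a smaller ball, $K_j$ is thus the region below a single graph with bounded $C^6$-norm. Since $d_j \to d$, these graphs converge in $C^4$, and the region below the limit is $\bar{\Omega}$.

\textit{Step 3: If $q_j \to q \in \partial\Omega$, then $H(q_j)$ is bounded.} We use a cone argument in the spirit of \cite{Perelman1} and \cite{HK1}. Suppose that $H(q_j) \to \infty$ along a subsequence. As $s$ decreases to $0$, the convex sets $s^{-1}(\Omega-q)$ increase to an open convex cone $T \neq \mathbb{R}^3$. Choose $s_j \to 0$ so slowly that
\[|q_j-q|+H(q_j)^{-1}+\sup_{B_1(q)} |d_j-d| = o(s_j).\]
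After passing to a subsequence and increasing $s_j$ if necessary, we may also assume that $r_j/s_j$ tends to $0$ or to $\infty$, where $r_j$ is the neck size. The distance functions of the slices $K_j'=s_j^{-1}(K_j-q)$ converge to $\dist(\,\cdot\,,\partial T)$ on $\bar{T}$. Along a subsequence they converge everywhere, and $T$ is a component of the set where the limit is positive. Thus Step 2 applies to $K_j'$ and $T$.

Choose a ball in $T$ with center $w$ that touches $\partial T$ at a point $z \neq 0$. (If a ball in $T$ touches $\partial T$ at $0$, then $T$ is a halfspace, and any $z \in \partial T$ will do.) Let $z_j$ be a point of $\partial K_j'$ closest to $\frac{1}{2}(w+z)$. Then $z_j \to z$, and $H(z_j)$ is bounded above. Applying \eqref{harnack} to $z_j$ and the image of $q_j$ shows that $H(z_j)$ is also bounded away from $0$. The mean curvature of the caps is comparable to $s_j/r_j$, which tends to $\infty$ or $0$. Hence no cap is reached from a small neighborhood of $z_j$ within a short time, and there is a local limit at $z_j$. It satisfies $A \geq 0$ by Proposition \ref{convexity}, and its final slice is a neighborhood of $z$ in $\partial T$ by Step 2.

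The ray through $z$ is a geodesic of the cone $\partial T$, and $H$ is homogeneous of degree $-1$ along it. Its direction $v$ satisfies $A(v,\cdot)=0$. The equation $\partial_th_{ij}=\nabla_i\nabla_jH-H \, h_{ik}h^k_j$ therefore gives
\[\partial_t A(v,v) = \nabla^2H(v,v) = \frac{2H(z)}{|z|^2}>0\]
at $z$ at the final time. Thus $A(v,v)<0$ slightly earlier, a contradiction.

Steps 2 and 3 give the asserted convergence. The inequality \eqref{harnack}, with $y=x_j$, shows that $H>0$ on $\partial\Omega$. In particular, $\Omega$ is not a slab, so $\partial\Omega$ is connected. This proves Theorem \ref{compactness}. \\

We turn to Corollary \ref{product}. If $\Omega$ contains no straight line, its outward normals cover an open subset of $S^2$. By Sard's theorem, $\partial\Omega$ is then not flat, and by the splitting theorem it contains no geodesic line. Under either hypothesis, therefore, $\Omega$ contains a straight line, and convexity gives $\Omega=D \times \mathbb{R}$. By \eqref{harnack}, the curvature of $\partial D$ at arclength $s$ from a point $y$ is at least $c \, (\kappa(y)^{-1}+s)^{-1}$. For any embedded arc of length $\ell$ starting at $y$, we obtain
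\[c \, \log(1+\ell \, \kappa(y)) \leq \int_0^\ell \kappa \, ds \leq 2\pi.\]
Hence $\ell \, \kappa(y) \leq C$, and the corollary follows.

\section{Proof of the Neck Detection Lemma}

\label{proof.neck}

By Corollary \ref{product}, $\Omega=D \times \mathbb{R}$, where $\partial D$ has finite length $\ell$. We shift time so that $K_j$ belongs to time $0$.

\begin{lemma}
\label{backward}
Suppose that points of $\partial K_j$ converge to a point of $\partial\Omega$. Suppose that they are followed back for a bounded time to boundary points $y_j$ of slices $K_j'$, and that $H$ is uniformly bounded along these trajectories. Then, along a subsequence, Theorem \ref{compactness} applies to $(K_j',y_j)$, and the limit has the form $\Omega'=D' \times \mathbb{R}$ with $D \subset D'$. Moreover, $H \leq C/\ell$ on $\partial\Omega'$, and $y_j$ does not lie on a newly inserted cap for $j$ large.
\end{lemma}

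\textbf{Proof.}
By \eqref{derivatives}, $|\partial_t(H^{-2})| \leq C$ as long as $\rho=H^{-1}$. Since $t_j \to \infty$, it follows that $H$ is also bounded away from $0$ along the trajectories. The points $y_j$ are bounded, so Theorem \ref{compactness} applies. Let $d'$ be the limit of the distance functions of $K_j'$. Since $K_j \subset K_j'$, we have $d'>0$ on $\Omega$. The interior balls along the trajectories vary continuously, have radii bounded between positive constants, and lie in $K_j'$. In the limit, they join $\Omega$ to $\Omega'$ within $\{d'>0\}$. Hence $\Omega \subset \Omega'$.

Corollary \ref{product} now gives $\Omega'=D' \times \mathbb{R}$. Since $D \subset D'$, the curve $\partial D'$ has length at least $\ell$, and so $H \leq C/\ell$. Finally, $\lambda_1$ vanishes identically on $\partial\Omega'$. If $y_j$ were on a new cap, then by (ii) there would be a point with $\lambda_1 \geq C_0^{-1}$ within intrinsic distance $C_0$ of it. This is impossible for $j$ large. \qed \\

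Let $\bar{H}=C/\ell$ be the bound in Lemma \ref{backward}; it does not depend on the trajectories, and it holds on $\partial\Omega$ as well. Fix $\tau>0$ and a compact subset of $\partial\Omega$. For $j$ large, the corresponding part of $\partial K_j$ can be followed back to time $-\tau$ with $H<2\bar{H}$ and without reaching a cap. Otherwise, we could stop a trajectory when it first reaches $H=2\bar{H}$ or a cap, and this would contradict Lemma \ref{backward}.

By the interior estimates, a subsequence of these parametrized flows converges smoothly to an ancient flow $F: \partial\Omega \times (-\infty,0] \to \mathbb{R}^3$. By Lemma \ref{backward}, the image of $F(\cdot,t)$ lies in a cylinder $\partial D_t \times \mathbb{R}$ as in Corollary \ref{product}. In particular, the motion is orthogonal to the axis, and each cross-section moves by curve shortening flow. A cross-section is a closed curve whose turning number remains $1$, so it traces out $\partial D_t$ exactly once. The bound in Corollary \ref{product} excludes the Angenent oval, so the curves $\partial D_t$ are shrinking circles. Since $H(x_j)=1$, the limit is $\partial Z_t$ in suitable coordinates, in which $x$ lies in the plane $\{x_3=0\}$.

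It remains to show that the slices contain nothing else near this cylinder. Choose $\tau>1/\delta$ so that $\bar{B}_{1/\delta}(0)$ lies in the interior of $Z_{-\tau}$. For $j$ large and $t \in [-\tau,0]$, the boundaries of the slices contain a tube $\Sigma_t$ that moves smoothly and strictly inward, and is a normal graph of arbitrarily small norm over $\partial Z_t \cap \{|x_3| \leq 2/\delta\}$. Consider a point of $B_{1/\delta}(0)$. If it lies outside $\Sigma_t$, then the tube has passed over it at an earlier time, so it belongs to no slice at time $t$. If it lies inside $\Sigma_t$, then either the tube reaches it later, or it lies inside $\Sigma_0$ and hence in $K_j$. In both cases it belongs to every slice at time $t$ up to $K_j$.

Thus, in $B_{1/\delta}(0)$, these slices coincide with the region enclosed by $\Sigma_t$. In particular, no step (b) or (c) alters them there, and $K_j$ has a strong $\delta$-neck of size $1$ centered at the origin. This proves Theorem \ref{neck.detection}.

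\end{document}
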